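# Artificial Shoppers and the Price of Misalignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how closely an AI shopper must follow its users' interests for price competition to survive. An AI rule is *ε-aligned* if, at every price vector, its selections cost the average consumer at most ε relative to her best option. For any number of firms and arbitrarily correlated values, we characterize the prices that such rules can sustain while making no error in equilibrium. First, prices obey a *fourth-root law*. In regular markets they can move by order $\varepsilon^{1/4}$ and no further, and we obtain the exact constants for error-free equilibria. Second, in large catalogs misalignment acts as a search cost. With independent, thin-tailed values, the best offer consumers are guaranteed is worth exactly the reservation value of a searcher who pays ε per inspection. Third, the way alignment is measured can decide who receives the whole surplus. In large logit and probit markets, an AI with vanishing average error can hand firms almost all of it in the unique equilibrium, whereas any fixed bound on each consumer's own loss leaves consumers almost all of it in every equilibrium. Fourth, under mild salience distortion in the three-product market of Guo, Xu, and Zhang, an assistant that always displays the best product can beat delegation for both the platform and consumers.

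*Key words:* AI-mediated shopping, alignment, price competition, unique implementation, salience distortion

## 1. Introduction

Shoppers increasingly leave the comparison of products to software. Amazon's Rufus and ChatGPT's shopping research propose what to buy, and services such as Buy for Me go on to place the order. The operator of such a system may also earn a share of sellers' revenue. Two safeguards suggest themselves: test the AI, and let dissatisfied users move to a rival. Neither is exact. A test has a tolerance and switching has a cost, so the most either can deliver is an AI that is *nearly* aligned.

Guo, Xu, and Zhang (2026), hereafter GXZ, show that the way an AI selects products changes how firms price. They solve a three-product market under two fixed rules: an agent that picks the best product, and an assistant that displays the best two. They leave open larger catalogs, optimized shortlists, selection errors, and commercial objectives. These extensions all call for an analysis that covers many rules at once. Two questions guide ours:

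*How far can a nearly aligned AI move prices and consumer surplus?*

*Which standard of alignment protects consumers once firms respond?*

We study a posted-price oligopoly in which the AI may use any rule whose average loss to consumers is at most ε at every price vector. This includes price vectors that never occur in equilibrium.

The mechanism rests on a difference in stakes. A consumer who is moved to a close substitute loses little, while the firm she leaves loses its whole margin. The AI needs to divert consumers from only one firm at a time, and only when that firm departs from a target price. In equilibrium nobody departs, and every selection is correct. We characterize the sustainable prices in Proposition 1 and derive four results from this mechanism.

First, prices respond to the fourth root of ε (Proposition 2). In a Hotelling duopoly, an AI whose average loss never exceeds 0.04% of the competitive markup can sustain a markup that is 44% higher.

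Second, adding firms does not restore competition (Proposition 3). However large the catalog, ε-alignment guarantees roughly what a consumer would obtain by searching on her own, at cost ε per product, among goods priced at cost.

Third, large logit and probit markets obey a zero–one law (Proposition 4). The share of surplus guaranteed to consumers tends to zero under a bound on the average loss. It tends to one under a bound on each consumer's loss.

Finally, the ranking of AI modes in GXZ reverses once the assistant may choose which product accompanies the best one (Proposition 5). For all product qualities and sufficiently mild salience distortion, such an assistant can raise both platform profit and consumer surplus above their levels under delegation.

For *platform operators*, a little discretion over recommendations is a powerful pricing instrument. For *retailers and brands*, the freedom to compete on price depends on whether consumers would miss the product by more than ε. For *policymakers and regulators*, even a perfect record in the field, combined with a very small average error at all counterfactual prices, does not show that prices are competitive.

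## 2. Related Literature

We draw on work on AI intermediation, on small frictions, and on recommendation design.

### 2.1. AI Intermediation in Markets

GXZ is our starting point. Ichihashi and Smolin (2026) derive optimal price-contingent recommendations for sellers with private costs, without bounding the loss that the algorithm imposes at a given price vector. Ning (2026) finds in a synthetic duopoly that a more accurate AI buyer can deliver lower equilibrium surplus. Achim (2026) shows that shopping agents can hurt consumers through higher commissions. We contribute matching upper and lower bounds on what a given level of alignment implies for equilibrium outcomes.

### 2.2. Small Frictions and Near-Rational Choice

That second-order losses permit first-order changes in behavior is known from Radner (1980), Akerlof and Yellen (1985), and Chetty (2012). Our fourth root arises because this principle operates twice, once for consumers and once for firms. Lemma 1 is a discrete-choice form of the ε-subgradient inequality (Rockafellar 1970, §23). Allen and Rehbeck (2019) use approximate optimization to measure misspecification of quasilinear demand.

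Diamond (1971) shows that small search costs can destroy competition. The search values of Stigler (1961) and Weitzman (1979) appear in our bounds, although no consumer searches.

### 2.3. Recommendation Design and Unique Implementation

Platforms can discipline prices by withholding prominence (Johnson et al. 2023). Friedler et al. (2025) and *The Limits of Search Algorithms* (2025) characterize implementable prices in particular search models by punishing deviators as hard as possible. We use the same principle, with the punishment limited by measured alignment.

Enforcing compliance in a fixed order is the divide-and-conquer idea of Winter (2004) and Kapon et al. (2024). Proposition 1(ii) adapts the integer game of Nash implementation theory (see Maskin 1999).

## 3. Model Setup

### 3.1. Firms and Platform

There are $n\ge2$ single-product firms. Firm $i$ has marginal cost $c_i\ge 0$ and posts one price $p_i\ge c_i$, possibly subject to a cap $p^{\max}$. A platform operates the AI. It may collect a fixed share of firms' profits, which does not affect their pricing.

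### 3.2. Consumers

A unit mass of consumers have unit demand and values $v=(v_1,\dots,v_n)$ with finite mean. Product $i$ yields true utility $v_i-p_i$. Option $0$ is no purchase, with $v_0=p_0=0$. Values may be asymmetric and correlated. We assume only that each difference $v_i-v_j$, $0\le j<i\le n$, has no atoms, so that ties are negligible.

Define
$$U(p)=\mathbb E\max_{0\le j\le n}(v_j-p_j),\qquad u_{-i}(p)=\max_{0\le j\le n,\ j\ne i}(v_j-p_j).$$
Let $D_i(p)$ be the mass of consumers whose best option is $i$. It is continuous, nonincreasing in $p_i$, and nondecreasing in rivals' prices. Profit under a perfectly aligned AI is $\pi_i(p)=(p_i-c_i)D_i(p)$. First-best surplus is $W=U(c)$. We write $e_i$ for the $i$th unit vector.

### 3.3. AI Rules and Alignment

A *rule* measurably assigns to each $(v,p)$ a lottery over options. Let $x_i(p)$ be the resulting demand for firm $i$. A consumer's *loss* is the utility of her best option minus her expected utility under the rule. The *regret* $R(p)$ is the average loss across consumers.

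For $\varepsilon>0$, a rule is:

- **ε-aligned** if $R(p)\le\varepsilon$ for every $p$;
- **individually ε-aligned** if the loss is at most ε for every $(v,p)$.

The first condition describes an ideal audit that evaluates the whole population at every price vector. It also describes competition between AI providers. A consumer who sees prices but not her own values, and who can pay ε to use a perfectly aligned rival instead, is willing to stay exactly when $R(p)\le\varepsilon$.

A *handicap* $t\in[0,\infty]$ on firm $i$ selects the option that would be best at prices $p+te_i$. An infinite handicap *deletes* the firm. A handicap always selects one of the consumer's two best options.

None of the rules constructed in Sections 4 and 5 selects a product with negative utility. Requiring the consumer's approval therefore changes nothing.

### 3.4. Timing, Outcomes, and Welfare

The platform commits to a rule, firms set prices simultaneously, and the rule is applied. *Equilibrium* means Nash equilibrium in pure or mixed strategies unless stated otherwise.

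Consumer surplus is $CS=\mathbb E[U(p)-R(p)]$. An equilibrium is **faultless** if $R(p)=0$ almost surely. In a faultless equilibrium, almost every consumer receives her best option at the posted prices.

## 4. Delegation: The Nearly Aligned Agent

We characterize sustainable prices and then turn to their magnitude and to welfare. All proofs are in Appendix B.

### 4.1. Equilibrium Characterization

The first step is to find how much demand the AI can take from a firm.

**Lemma 1 (Demand bounds).** *If $R(p)\le\varepsilon$, then for all $t>0$,*
$$\frac{U(p)-U(p+te_i)-\varepsilon}{t}\ \le\ x_i(p)\ \le\ \frac{U(p-te_i)-U(p)+\varepsilon}{t}.\tag{1}$$
*Let $\underline D_i(p)$ be the supremum of the left side over $t>0$. Some handicap on firm $i$ has regret at most ε and leaves it exactly $\underline D_i(p)$.*

Define firm $i$'s *indispensability* as the surplus it would add by pricing at cost:
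$$V_i(p)=\mathbb E\,\big(v_i-c_i-u_{-i}(p)\big)^+ .$$

**Proposition 1 (Sustainable prices).** *Let $P$ be a price vector with $\pi_i(P)>0$ for all $i$.*

*(i) $P$ is a faultless equilibrium of some ε-aligned rule if and only if*
$$\sup_y\ (y-c_i)\,\underline D_i(y,P_{-i})\ \le\ \pi_i(P)\qquad\text{for all }i.\tag{2}$$

*(ii) If the inequalities in (2) are strict and all $D_i$ are positive at all feasible prices, then some ε-aligned rule has $P$ as its unique equilibrium, and that equilibrium is faultless.*

*(iii) The conclusion of (ii) holds in any market if $V_i(P)<\varepsilon$ for all $i$.*

Part (ii) shows that uniqueness costs essentially nothing, but its rule is artificial and relies on a continuum of prices.

The rule in part (iii) is simple. If some firms price above target, it deletes the one furthest above. Otherwise it overlooks the discount of the first firm that prices below target. The firm it acts against is always one that consumers can nearly do without.

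### 4.2. Pricing and Profit Implications

To measure price changes, we need a well-behaved benchmark.

**Assumption 1 (Regular market).**

(a) The price cap is finite. The game with payoffs $\pi$ has a unique equilibrium $p^0$, which is pure and interior and has positive profits. Each $p_i^0$ is the unique best reply to $p^0_{-i}$.

(b) $D$ is twice continuously differentiable near $p^0$, and $\kappa_i=-\partial_{ii}\pi_i(p^0)>0$.

(c) Let $\Gamma_{ij}=\partial_{ij}\pi_i(p^0)/\kappa_i$ for $j\ne i$, and $\Gamma_{ii}=0$. There are weights $w_i>0$ and $\beta<1$ with $\sum_j|\Gamma_{ij}|w_j\le\beta w_i$ for all $i$.

The matrix $\Gamma$ collects best-reply slopes, so (c) is the usual stability condition. If $p^0$ is known to be unique only among pure equilibria, the results that use Assumption 1 hold for pure equilibria.

Write $m_i=p_i^0-c_i$ for the markup and $g_i=-\partial_iD_i(p^0)$ for the demand slope. Then $\rho_i=g_i/\kappa_i$ is the firm's own cost pass-through. Define
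$$h_i=m_i\left(\frac{8\rho_i^2}{\pi_i(p^0)}\right)^{1/4},\qquad Z=\big\{\Delta\in\mathbb R^n:\ |\Delta_i-(\Gamma\Delta)_i|\le h_i\ \text{ for all }i\big\}.$$

**Proposition 2 (Fourth-root law).** *In a regular market, as $\varepsilon\to0$:*

*(i) In every equilibrium of every ε-aligned rule, prices are almost surely within $K\varepsilon^{1/4}$ of $p^0$, where $K$ depends only on the market.*

*(ii) The set of vectors $(\mathbb Ep-p^0)/\varepsilon^{1/4}$ arising in faultless equilibria of ε-aligned rules converges to $Z$ in Hausdorff distance. The largest loss and the largest gain in consumer surplus over these equilibria are both*
$$\Big(\sum_i h_i|\ell_i|+o(1)\Big)\varepsilon^{1/4},\qquad \ell=(I-\Gamma^{\top})^{-1}D(p^0).$$

*(iii) Fix $\Delta$ with $2\max_i|\Delta_i|/w_i<\min_i h_i/w_i$. For small ε, the vector $p^0+\varepsilon^{1/4}\Delta$ is the unique equilibrium, and a faultless one, of a deterministic ε-aligned rule that handicaps at most one firm at a time. If demands are positive at all feasible prices, randomized rules achieve this for every interior point of $Z$.*

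A handicap $t$ misdirects a mass of order $t$ of consumers, each of whom loses at most $t$. A regret budget ε therefore moves demand by order $\sqrt\varepsilon$. Profit is flat at its peak, so this threat moves prices by order $\varepsilon^{1/4}$.

As an example, take two firms with zero costs, $v_1-v_2$ uniform on $[-1,1]$, and values high enough that everyone buys. The aligned equilibrium price is $1$. Set a target of $1.44$ and give the first firm that misses it a handicap of $0.04$. Regret never exceeds $0.04^2/4=0.0004$. A deviator earns at most $\max_y y(2.4-y)/2=0.72$, which is its profit at the target.

The formula for $h_i$ compares ε with a *single firm's* profit. A tolerance that is small relative to the market may thus be large relative to each seller.

### 4.3. Welfare Implications in Large Catalogs

We now fix ε and let $n$ grow. Firms have a common cost $c$ and face no price cap. Values are the first $n$ terms of an infinite exchangeable sequence. Define
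$$M_n=\max_{1\le i\le n}v_i,\qquad W_n=\mathbb E(M_n-c)^+,\qquad T(z)=\mathbb E(v_1-c-z)^+ .$$

Let $G_n(\varepsilon)$ be the infimum of $\mathbb EU(p)$ over all equilibria of all ε-aligned rules. This is the guaranteed value of the best offer. Consumer surplus equals $\mathbb EU(p)$ in a faultless equilibrium and is at most ε lower in any other.

**Proposition 3 (Misalignment as a search cost).** *Let $0<\varepsilon<W_1$.*

*(i) If $k$ is the largest maximizer of $W_k-k\varepsilon$, then*
$$W_k-k\varepsilon\ \le\ \liminf_n G_n(\varepsilon)\ \le\ \limsup_n G_n(\varepsilon)\ \le\ W_{k+1}.$$

*(ii) If values are independent and $\mathbb E|M_n-\mathbb EM_n|\to0$, then*
$$\lim_n G_n(\varepsilon)=z_\varepsilon,\qquad\text{where } T(z_\varepsilon)=\varepsilon .$$

*In both parts, the upper bound is obtained with rules whose equilibrium is unique and faultless.*

In part (i), $k$ is Stigler's optimal sample size at search cost ε. It does not depend on $n$, so a nearly aligned AI can cancel the benefit of all but $k+1$ products.

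In part (ii), $z_\varepsilon$ is Weitzman's reservation value. The hypothesis covers all bounded distributions and the normal distribution. The AI can raise a common price until one firm, by cutting to cost, would add ε to consumer surplus. Beyond that point it can no longer overlook the discount.

## 5. Alignment Standards and the Division of Surplus

We next compare ways of measuring alignment. Say that a large catalog has *growing surplus* if values are independent, $W_n\to\infty$, and $M_n/W_n\to1$ in probability. Logit, probit, exponential, and lognormal values all qualify.

**Proposition 4 (Which standards protect consumers).**

*(i) With growing surplus, there are $\varepsilon_n\to0$ and deterministic $\varepsilon_n$-aligned rules with the following properties for large $n$. The equilibrium is unique and faultless. Firms earn $(1-o(1))W_n$ and consumers obtain $o(W_n)$. At every price vector, all but a fraction $\varepsilon_n$ of consumers receive their best option, and the rest receive their second best.*

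*(ii) With growing surplus and any fixed ε, consumers obtain $(1-o(1))W_n$, uniformly over all equilibria of all individually ε-aligned rules.*

*(iii) In any market, let $P$ be a faultless pure equilibrium of any rule. Put $\mathcal E=\sum_i\sup_yR(y,P_{-i})$ and $\Pi=\sum_i\pi_i(P)$. If $\mathcal E$ is finite, then*
$$\sum_i\Big[\sup_y\pi_i(y,P_{-i})-\pi_i(P)\Big]\ \le\ 2\sqrt{\Pi\,\mathcal E}+\mathcal E .$$

The AI in part (i) gives firms asymptotically as much as a perfectly discriminating cartel, without communication or repeated play. It passes an average test because the consumers who would respond to any one firm's discount are a vanishing share of the population.

Parts (ii) and (iii) offer two remedies. An individual standard protects exactly those consumers. Alternatively, an auditor can add up regret across firms' possible deviations. A small total certifies that observed prices are an approximate equilibrium under perfect alignment. That bound does not depend on the number of firms.

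## 6. Assistance and Platform Design

We return to the market of GXZ. Three products have qualities $q_A>q_B>q_C>0$ and zero costs. Values are $v_i=\theta q_i$, with $\theta$ uniform on $[0,\Theta]$. We fix the nonbinding cap $p^{\max}=2\Theta q_A$ and, like GXZ, consider pure strategies. The platform hosts $A$ and $B$ and takes a fixed share of their revenue.

An assistant displays two products, and the consumer buys one of them or nothing. Following Bordalo et al. (2013), she puts weight $\delta\in[1/2,1]$ on the less salient attribute and weight one on the other. In particular, if the better product costs more per unit of quality, price is salient and she maximizes $\delta\theta q_i-p_i$.

We use one result of GXZ (Lemma 3 and its proof). Under perfectly aligned delegation there is a unique pure equilibrium $p^g$. It satisfies $p^g_A>p^g_B>p^g_C>0$ and $0<\theta_1<\theta_2<\theta_3<\Theta$, where
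$$\theta_1=\frac{p_C}{q_C},\qquad \theta_2=\frac{p_B-p_C}{q_B-q_C},\qquad \theta_3=\frac{p_A-p_B}{q_A-q_B}.$$
GXZ also show that delegation with $A$ and $B$ hosted is the platform's best AI design among those they compare, wherever the compared equilibria exist.

Call an assistant *faithful* if its pair always contains the consumer's best product by true utility.

**Proposition 5 (Assistance can dominate delegation).** *Fix any qualities and let $s=\sqrt{1/\delta-1}$.*

*(i) As $\delta\uparrow1$, every equilibrium of a faithful assistant is within $O(s)$ of $p^g$. Conversely, for each $\Delta$ in a neighborhood of zero and all $\delta<1$ close enough to one, some faithful assistant has $p^g+s\Delta$ as its unique equilibrium.*

*(ii) For all $\delta<1$ close enough to one, some faithful assistant has a unique equilibrium in which platform profit and consumer surplus are both strictly higher than under perfectly aligned delegation.*

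Salience has a direct cost of order $1-\delta$, but it gives the assistant influence over prices of order $\sqrt{1-\delta}$. The joint gain comes from lowering the premium price and raising the off-platform price. The first change helps consumers more than it reduces hosted revenue. The second raises hosted revenue by twice what it costs consumers.

## 7. Conclusion

Near alignment gives much weaker protection in a market than it does at fixed prices. Its effect on prices is of order $\varepsilon^{1/4}$ in a given regular market, and in a large catalog it can transfer almost the entire surplus. Bounds that apply to each consumer, or that add up across sellers, do not deteriorate in this way as the catalog grows.

The analysis has three limits. First, it describes what a committed AI can do when firms understand its rule, and makes no claim about deployed systems. Second, Propositions 2 and 5 concern small ε and mild distortion. Third, costs are known. Proposition 1(iii) extends to private costs, as noted after its proof, but we do not establish the fourth-root law in that setting.

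## Appendix A. Technical Details

This appendix states two lemmas for regular markets, used for Propositions 2 and 5. Limits are taken as a parameter $s\downarrow0$, and $\|a\|=\max_i|a_i|/w_i$.

For a strategy profile, write $\mu=\mathbb Ep-p^0$ and $b_i=p_i^0+(\Gamma\mu)_i$. The price $b_i$ depends only on rivals' strategies. If $y$ and all rivals' prices are within $r\to0$ of their benchmark values, a second-order Taylor expansion gives, uniformly,
$$\mathbb E\,\pi_i(y,p_{-i})=\bar\pi_i-\frac{\kappa_i}{2}(y-b_i)^2+o(r^2),\tag{A.1}$$
where $\bar\pi_i$ does not depend on $y$.

A family of demand functions $x^s$ is *admissible* if $x^s\to D$ uniformly over feasible prices and $|x^s-D|=O(s^2)$ uniformly on a fixed neighborhood $N$ of $p^0$.

**Lemma A.1 (Localization).** *For an admissible family:*

*(a) Equilibrium prices are almost surely within $O(s)$ of $p^0$.*

*(b) If rivals' prices are within $O(s)$ of $p^0_{-i}$, then any price that earns firm $i$ at least the profit of $b_i$ minus $O(s^2)$ is within $O(s)$ of $p_i^0$.*

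Fix a target $P=p^0+s\Delta$. Let $J(p)$ be the lowest index $i$ with $p_i\ne P_i$, and set $J(P)=0$.

**Lemma A.2 (Priority enforcement).** *Suppose an admissible family satisfies*
$$x_i^s(p)=D_i(p)+a_{i,J(p)}\,s^2+o(s^2)$$
*uniformly for $p$ within $O(s)$ of $p^0$. Suppose also that $\alpha_i=\min_{0\le j\le n,\,j\ne i}a_{ij}-a_{ii}>0$ for all $i$, and put $\hat h_i=\sqrt{2m_i\alpha_i/\kappa_i}$. Then for small $s$:*

*(a) If $|\Delta_i-(\Gamma\Delta)_i|<\hat h_i$ for all $i$, then $P$ is an equilibrium.*

*(b) If $2\|\Delta\|w_i\le\hat h_i$ for all $i$, then $P$ is the unique equilibrium.*

## Appendix B. Proofs of Statements

*Proof of Lemma 1.* The selections made at $p$ remain feasible at $p\pm te_i$. Hence
$$U(p\pm te_i)\ge U(p)-\varepsilon\mp t\,x_i(p),$$
which is (1).

Let $Y=v_i-p_i-u_{-i}(p)$. A handicap $t$ leaves firm $i$ demand $\Pr(Y>t)$ and has regret $r(t)=\mathbb E[Y\mathbf 1\{0<Y\le t\}]$. The function $r$ is continuous, with $r(0)=0$. Moreover,
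$$U(p)-U(p+te_i)=\mathbb E\min\{Y^+,t\}=r(t)+t\Pr(Y>t).$$

If $r(t)=\varepsilon$ for some finite $t$, use the least such $t$. The lower bound in (1) then holds with equality, so demand is $\underline D_i(p)$.

Otherwise, deletion has regret at most ε and gives zero demand. Then (1) gives $\underline D_i(p)\le0$, and letting $t\to\infty$ gives $\underline D_i(p)\ge0$. The handicap chosen in this way is measurable in $p$. ∎

*Proof of Proposition 1.*

**Part (i).** In a faultless equilibrium, firm $i$ earns $\pi_i(P)$, so Lemma 1 makes (2) necessary. For sufficiency, apply the handicap of Lemma 1 whenever exactly one firm is off target, and select the best option otherwise.

**Part (ii).** Use the rule from part (i) when at most one firm is off target. Then $P$ is a faultless equilibrium, and each $P_i$ is the unique best reply to $P_{-i}$.

Let $\nu(y)$ be the reduced denominator of $y$ if $y$ is rational, and zero otherwise. When two or more firms are off target, *designate* the one among them with the smallest $\nu(p_j)$, breaking ties by index. Delete it with probability $\gamma=\min\{1,\varepsilon/W\}$, and otherwise select the best option. Regret is at most $\gamma W\le\varepsilon$.

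A firm that posts its target gets at least its aligned demand. All equilibrium profits are therefore positive.

Suppose two firms are each off target with positive probability in some equilibrium. By independence, some firm $i$ has an off-target best reply $y>c_i$ at which it is designated with positive probability. Take feasible off-target rationals $y_l\to y$ with $\nu(y_l)\to\infty$, and fix $p_{-i}$.

- If $p_{-i}\ne P_{-i}$, firm $i$ is not designated at $y_l$ for large $l$. Its demand converges to at least its demand at $y$, and to strictly more if it was designated at $y$.
- If $p_{-i}=P_{-i}$, its demand is $\underline D_i(\cdot,P_{-i})$. This is a supremum of continuous functions and hence lower semicontinuous.

By Fatou's lemma, $y_l$ is strictly better than $y$ for large $l$, a contradiction. So at most one firm is off target with positive probability. That firm faces $P_{-i}$, and its unique best reply is $P_i$.

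**Part (iii).** Choose $\gamma\in(0,1)$ with $\max_iV_i(P)+\gamma W\le\varepsilon$, and write $d_j=p_j-P_j$. With probability $1-\gamma$, use the following *main branch*:

- If $\max_jd_j>0$, delete the lowest-indexed maximizer $j$.
- If $p\le P$ and $p\ne P$, give the lowest-indexed firm $j$ with $d_j<0$ the handicap $-d_j$.
- If $p=P$, select the best option.

With probability $\gamma$, select the option that would be best at $P$, provided its price does not exceed its target, and otherwise select nothing. Both branches are correct at $P$, and neither ever yields negative utility.

*Step 1: Regret.* In the main branch, a consumer loses at most $(v_j-p_j-u_{-j}(p))^+$. In the first case, $u_{-j}(p)\ge u_{-j}(P)-d_j$ and $p_j=P_j+d_j$. In the second, $u_{-j}(p)\ge u_{-j}(P)$ and $p_j\ge c_j$. Either way,
$$\text{loss}\ \le\ \big(v_j-c_j-u_{-j}(P)\big)^+.\tag{B.1}$$
The other branch has regret at most $W$. The rule is therefore ε-aligned.

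*Step 2: No firm prices above target.* Posting $P_i$ earns at least $\gamma\pi_i(P)>0$, so every best reply does too. A deleted firm earns zero in both branches. No firm ever earns more than $W$, because it sells only to consumers with $v_i\ge p_i$.

In an equilibrium, let $\bar d$ be the largest essential supremum of the $d_j$, and suppose $\bar d\in(0,\infty]$. If some firm has an atom at $\bar d$, the lowest-indexed such firm is almost surely deleted when it plays that atom. It then earns zero, a contradiction.

Otherwise, some firm has best replies with $0<d_i\uparrow\bar d$. Along them, the probability that a rival has $d_j\ge d_i$ tends to zero. The firm's profit then tends to zero, again a contradiction. Hence $p\le P$ almost surely.

*Step 3: No firm prices below target.* Suppose firms $1,\dots,i-1$ post their targets almost surely. At any $y<P_i$, firm $i$ has demand
$$(1-\gamma)D_i(P_i,p_{-i})+\gamma D_i(P)>0.$$
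At $P_i$ it has a higher margin and at least this demand, since handicapping a rival can only help it. So it posts $P_i$. By induction, $p=P$.

Against $P_{-i}$, a higher price earns zero and a lower price gains no demand. Thus $P$ is an equilibrium. ∎

Two variants follow from the same proof. If $D_i(P_i,c_{-i})>0$ for all $i$, we may take $\gamma=0$, because posting the target then earns at least $\pi_i(P_i,c_{-i})>0$. If costs are private and independent, with values in $[c_i,\bar c_i]$ and $\bar c_i<P_i$, Steps 2 and 3 apply to every cost type.

*Proof of Lemma A.1.* Suppose rivals' prices are within $r_s\to0$ of $p^0_{-i}$, and $y$ earns at least the profit of $b_i$ minus $O(s^2)$. Expected profit converges uniformly to $\pi_i(\cdot,p^0_{-i})$, which has a unique maximizer on a compact set. Hence $y\to p_i^0$.

Admissibility and (A.1) now give
$$\frac{\kappa_i}{2}(y-b_i)^2\le o\big(r_s^2+(y-b_i)^2\big)+O(s^2),$$
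and therefore
$$|y-b_i|\le o(r_s)+O(s).\tag{B.2}$$
This proves (b).

For (a), take any sequence of equilibria. Payoffs converge uniformly to the continuous payoffs $\pi$. Every weak limit point is thus an equilibrium of the aligned game and must be $p^0$. Expected profits then converge uniformly to $\pi_i(\cdot,p^0_{-i})$, so all best replies converge to $p_i^0$.

It follows that $r_s=\operatorname{ess\,sup}\|p-p^0\|\to0$. Since $|b_i-p_i^0|\le\beta r_sw_i$, inequality (B.2) gives $r_s\le\beta r_s+o(r_s)+O(s)$. Hence $r_s=O(s)$. ∎

*Proof of Lemma A.2.* By Lemma A.1, only prices within $O(s)$ of $p^0$ matter. For these, firm $i$'s expected profit at $y$ is
$$\bar\pi_i-\frac{\kappa_i}{2}(y-b_i)^2+m_is^2\,\mathbb E\,a_{i,J(y,p_{-i})}+o(s^2).\tag{B.3}$$

Suppose firms $1,\dots,i-1$ post their targets. Then $J=i$ if $y\ne P_i$, and $J\ne i$ if $y=P_i$. The advantage of $P_i$ over any other price in this range is therefore at least
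$$\frac{\kappa_i}{2}\big[\hat h_i^2s^2-(P_i-b_i)^2\big]+o(s^2).\tag{B.4}$$
Against $P_{-i}$, we have $P_i-b_i=s(\Delta_i-(\Gamma\Delta)_i)$. This proves (a).

The hypothesis of (b) gives $(1+\beta)\|\Delta\|w_i<\hat h_i$, so $P$ is an equilibrium by (a). Now consider any equilibrium. The distribution of $J(y,p_{-i})$ is the same for all $y\ne P_i$. By (B.3), every off-target best reply is therefore within $o(s)$ of $b_i$. Thus
$$\|\mu\|\le\max\{s\|\Delta\|,\ \beta\|\mu\|+o(s)\},$$
which gives $\|\mu\|\le s\|\Delta\|+o(s)$.

Consequently $|P_i-b_i|\le(1+\beta)s\|\Delta\|w_i+o(s)$, and (B.4) is positive for small $s$. Firm 1 must post its target, then firm 2, and so on. ∎

*Proof of Proposition 2.* Put $s=\varepsilon^{1/4}$. The first-order condition gives $D_i(p^0)=m_ig_i$. Hence $g_i>0$, $\pi_i(p^0)=m_i^2g_i$, and
$$h_i^2=2m_i\sqrt{2g_i}/\kappa_i .$$

*Step 1: Upper bound.* Since $\partial_iU=-D_i$, taking $t=s^2$ in (1) gives
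$$D_i(p+s^2e_i)-s^2\le x_i(p)\le D_i(p-s^2e_i)+s^2 .$$
Every family of ε-aligned rules is therefore admissible. Lemma A.1(a) applies along every sequence of rules and equilibria, which proves (i).

*Step 2: The constant.* Taking $t=s^2\sqrt{2/g_i}$ in (1) shows that, within $O(s)$ of $p^0$,
$$x_i(p)\ge D_i(p)-\frac{g_it}{2}-\frac{\varepsilon}{t}+o(s^2)=D_i(p)-\sqrt{2g_i}\,s^2+o(s^2).$$
In a faultless equilibrium, firm $i$ earns $\bar\pi_i-\frac{\kappa_i}{2}\mathbb E(p_i-b_i)^2+o(s^2)$. Deviating to $b_i$ earns at least $\bar\pi_i-m_i\sqrt{2g_i}\,s^2+o(s^2)$. Therefore
$$\big(\mu_i-(\Gamma\mu)_i\big)^2\le\mathbb E(p_i-b_i)^2\le h_i^2s^2+o(s^2).$$
Every limit point of $\mu/s$ lies in $Z$.

*Step 3: Attainment.* Fix $\lambda\in(0,1)$. Choose a ball $N$ around $p^0$ such that $-\partial_jD_j\le g_j/\lambda^2$ for all $j$ on a slightly larger ball. For $p\in N\setminus\{P\}$, give firm $j=J(p)$ the handicap
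$$t_j=\lambda s^2\sqrt{2/g_j}.$$
At all other prices, select the best option. For small $s$, regret is at most $(g_j/\lambda^2)t_j^2/2=\varepsilon$.

This rule has $a_{ii}=-\lambda\sqrt{2g_i}$, $a_{i0}=0$, and $a_{ij}\ge0$ for other $j$. Lemma A.2 applies with $\hat h_i=\sqrt\lambda\,h_i$. Taking $\lambda$ close to one, part (a) of that lemma makes every interior point of $Z$ attainable in a faultless equilibrium. Part (b) gives the first claim of (iii).

The matrix $I-\Gamma$ is invertible, so $Z$ is a compact parallelepiped with nonempty interior. Together with Step 2, this proves Hausdorff convergence.

In a faultless equilibrium, $CS=U(p^0)-D(p^0)\cdot\mu+O(s^2)$. The extreme values of $D(p^0)\cdot\Delta=\ell\cdot(I-\Gamma)\Delta$ on $Z$ are $\pm\sum_ih_i|\ell_i|$. This completes (ii).

*Step 4: Uniqueness throughout the interior of $Z$.* Fix an interior $\Delta$ and choose $\lambda$ as in Step 3. We check that (2) is strict for small $s$.

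For $y$ within $O(s)$ of $p_i^0$, $\underline D_i(y,P_{-i})$ is at most the demand under the handicap $t_i$. The calculation behind (B.4) then leaves a positive gap of order $s^2$ below $\pi_i(P)$. For the remaining $y$, use $\underline D_i\le D_i$. Lemma A.1(b), applied with $x^s=D$, bounds their profit by $\pi_i(P)-s^2$. Proposition 1(ii) now gives the second claim of (iii). ∎

*Proof of Proposition 3.* For every $t>0$ we have $W_n\le t+nT(t)$. Hence $W_n/n\to0$, and $k$ exists.

*Step 1: Low-profit firms are nearly dispensable.* Take any sequence of ε-aligned rules and equilibria. Profits are nonnegative. Since $CS\ge-\varepsilon$, they sum to at most $W_n+\varepsilon$. Each firm in the set $S$ of the $k$ least profitable firms therefore earns at most $(W_n+\varepsilon)/(n-k+1)$, which tends to zero.

Let $i\in S$ deviate to $c+\eta$, where $\eta>0$. With $Y=v_i-c-u_{-i}(p)$,
$$U(c+\eta,p_{-i})-U(c+\eta+t,p_{-i})=\mathbb E\min\{(Y-\eta)^+,t\}\ge V_i(p)-\eta-T(t).$$
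By (1), the deviation earns at least
$$\frac{\eta}{t}\big[\mathbb EV_i(p)-\eta-T(t)-\varepsilon\big].$$
Let $n\to\infty$, and then let $t\to\infty$ and $\eta\to0$. We obtain
$$\limsup_n\ \max_{i\in S}\ \mathbb EV_i(p)\le\varepsilon.\tag{B.5}$$

*Step 2: Lower bounds.* Let $u=\max_{0\le j\le n}(v_j-p_j)$. Since $u\ge u_{-i}(p)\ge0$,
$$\max_{i\in S}(v_i-c)^+\le u+\sum_{i\in S}\big(v_i-c-u_{-i}(p)\big)^+ .$$
Taking expectations and using (B.5) gives $W_k\le\mathbb EU(p)+k\varepsilon+o(1)$.

With independent values, $v_i$ is independent of $u_{-i}(p)$. Since $T$ is convex and nonincreasing,
$$\mathbb EV_i(p)=\mathbb E\,T(u_{-i}(p))\ge T(\mathbb EU(p)).$$
The function $T$ is continuous and is strictly decreasing where positive. So (B.5) gives $\liminf_n\mathbb EU(p)\ge z_\varepsilon$.

*Step 3: Upper bound in (i).* The choice of $k$ implies $W_{k+1}-W_k<\varepsilon$. Take any $\eta>0$ small enough that $W_{k+1}-W_k+\eta<\varepsilon$ and $\Pr(v_1>c+\eta)>0$.

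For $n>k+1$, give the first $k+1$ firms the target $c+\eta$ and the others a common target $H\ge c+\eta$. Let $\phi(H)$ be the resulting value of $U$. It is continuous and nonincreasing, with $\phi(\infty)\le W_{k+1}$. At $H=c+\eta$ all firms have positive demand by symmetry, so $\phi(c+\eta)>\phi(\infty)$.

Choose $H$ with $\phi(\infty)<\phi(H)\le\phi(\infty)+\eta$. The expensive firms then have positive demand. By exchangeability, so do the cheap ones. Every firm faces at least $k$ cheap rivals, so
$$V_i(P)\le W_{k+1}-W_k+\eta<\varepsilon.$$
Proposition 1(iii) makes $P$ the unique equilibrium, with $CS\le W_{k+1}+\eta$. Let $\eta\to0$.

*Step 4: Upper bound in (ii).* Set the common target $P_n=\mathbb EM_n-z_\varepsilon-\eta$. Since $T(z_\varepsilon)>0$, the top of the support exceeds $c+z_\varepsilon$. Thus $P_n>c$ for small $\eta>0$ and large $n$.

By hypothesis, $(M_n-P_n)^+\to z_\varepsilon+\eta$ in mean. In particular, demands are positive for large $n$. Removing one firm changes $M_n$ with probability $1/n$, so $u_{-i}(P)\to z_\varepsilon+\eta$ in probability. Bounded convergence gives
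$$V_i(P)\to T(z_\varepsilon+\eta)<\varepsilon.$$
Proposition 1(iii) applies, and $CS\to z_\varepsilon+\eta$. Let $\eta\to0$. ∎

*Proof of Proposition 4.*

**Part (i).** Fix $\eta\in(0,1)$ and the common target $(1-\eta)W_n$. Then $u_{-i}(P)\to\infty$ in probability. Hence
$$V_i(P)\to0,\qquad \Pr\big(v_i-c>u_{-i}(P)\big)\to0,\qquad \Pr\big(M_n>(1-\eta)W_n\big)\to1 .$$
These limits persist if $\eta=\eta_n$ tends to zero slowly enough. Choose $\varepsilon_n\to0$ larger than the first two quantities.

Values are independent and unbounded above, so demands are positive at all prices. Proposition 1(iii) therefore applies with $\gamma=0$, and its rule is a deterministic handicap. By (B.1), at most a fraction $\varepsilon_n$ of consumers suffer any loss.

Industry profit is $((1-\eta_n)W_n-c)\Pr(M_n>(1-\eta_n)W_n)=(1-o(1))W_n$. Consumers receive at most the remainder of $W_n$.

**Part (ii).** Fix $\eta\in(0,1/3)$ and let $f_n=\Pr(v_1>(1-\eta)W_n)$. Growing surplus gives $(1-f_n)^n\to0$, and hence $nf_n\to\infty$.

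The least profitable firm $i$ earns at most $(W_n+\varepsilon)/n$. Let it deviate to the price $\eta W_n$. A consumer with $v_i>(1-\eta)W_n$ and $u_{-i}(p)\le(1-3\eta)W_n$ then prefers $i$ by at least $\eta W_n$. For large $n$ this exceeds $2\varepsilon$, so individual alignment assigns her to $i$ with probability at least $1/2$. By independence,
$$\tfrac12(\eta W_n-c)\,f_n\,\Pr\big(u_{-i}(p)\le(1-3\eta)W_n\big)\le\frac{W_n+\varepsilon}{n}.$$
The probability on the left tends to zero, uniformly over rules and equilibria. Therefore
$$CS\ge\mathbb Eu_{-i}(p)-\varepsilon\ge(1-3\eta-o(1))W_n.$$
Since $\eta$ is arbitrary, the claim follows.

**Part (iii).** Let $\varepsilon_i=\sup_yR(y,P_{-i})$. Fix $y$, and write $a=y-c_i$ and $d=D_i(y,P_{-i})$. For $0<t<a$, inequality (1) shows that the price $y-t$ earns at least $(a-t)(d-\varepsilon_i/t)$.

If $ad>\varepsilon_i$, the supremum of this expression over $t$ is $(\sqrt{ad}-\sqrt{\varepsilon_i})^2$. In all cases, equilibrium therefore requires
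$$\sqrt{\pi_i(y,P_{-i})}\le\sqrt{\pi_i(P)}+\sqrt{\varepsilon_i}.$$
Square, sum over $i$, and apply the Cauchy–Schwarz inequality. ∎

*Proof of Proposition 5.*

*Step 1: Regularity and admissibility.* Near $p^g$,
$$\Theta\,(D_A,D_B,D_C)=(\Theta-\theta_3,\ \theta_3-\theta_2,\ \theta_2-\theta_1).$$
Demand is affine there. At all prices it is bounded above by the positive parts of these expressions, so each $p_i^g$ is a unique best reply. The first-order conditions are
$$p_A=\frac{\Theta(q_A-q_B)+p_B}{2},\quad p_B=\frac{(q_B-q_C)p_A+(q_A-q_B)p_C}{2(q_A-q_C)},\quad p_C=\frac{q_Cp_B}{2q_B}.$$
The matrix $\Gamma$ is nonnegative with row sums at most $1/2$. Assumption 1 therefore holds for pure strategies, with $p^0=p^g$.

Perceived and true utilities differ by at most $(1-\delta)p^{\max}$. Under a faithful assistant the best option is always available, so each consumer loses at most $2(1-\delta)p^{\max}=O(s^2)$. Only types within $O(s^2)$ of an indifference point can then choose wrongly. Every family of faithful assistants is admissible, and Lemma A.1 gives the first claim of (i).

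*Step 2: The assistant controls two cutoffs.* Let $\theta_{AC}=(p_A-p_C)/(q_A-q_C)$. At $p^g$, the ordering $\theta_1<\theta_2<\theta_3$ implies, by taking weighted averages,
$$\theta_1<\frac{p_B}{q_B}<\theta_2,\qquad \frac{p_B}{q_B}<\frac{p_A}{q_A}<\theta_{AC}<\theta_3 .$$
On a small fixed neighborhood $N$ of $p^g$, these inequalities persist and price is salient in every pair. For $\delta$ near one, we also have on $N$
$$\delta\theta_2>p_B/q_B,\qquad \theta_2/\delta<\theta_3,\qquad \delta\theta_3>\theta_{AC},\qquad \theta_3/\delta<\Theta .$$

For $\xi,\zeta\in[0,1]$, put $\theta'=\theta_2(1+\xi s^2)\in[\theta_2,\theta_2/\delta]$ and $\theta''=\theta_3(1+\zeta s^2)\in[\theta_3,\theta_3/\delta]$. Display the following pairs.

| Type | Pair | Best product | Purchase |
|---|---|---|---|
| $\theta<\theta'$ | $\{B,C\}$ | $B$ or $C$ | $C$ if $\delta\theta\ge\theta_1$ and otherwise nothing, since $\delta\theta<\theta_2$ |
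| $\theta'\le\theta<\theta''$ | $\{A,B\}$ | $A$ or $B$ | $B$, since $p_B/q_B<\delta\theta<\theta_3$ |
| $\theta\ge\theta''$ | $\{A,C\}$ | $A$ | $A$, since $\delta\theta>\theta_{AC}>p_A/q_A$ |

This display is faithful, and
$$x-D=\frac{s^2}{\Theta}\big(-\zeta\theta_3,\ \ \zeta\theta_3-\xi\theta_2,\ \ \xi\theta_2-\theta_1\big).$$

*Step 3: Enforcement.* Order the firms $A,B,C$. On $N$, set
$$(\xi,\zeta)=(\tfrac12,\tfrac12),\quad(\tfrac12,1),\quad(1,0),\quad(0,\tfrac12)$$
when $J(p)=0,A,B,C$, respectively. Outside $N$, display the best two products. Each firm's demand is strictly lowest in the case that bears its name, so every $\alpha_i$ is positive. Lemma A.2(b) completes (i).

*Step 4: Joint gains.* Let $\Phi=\pi_A+\pi_B$, to which platform profit under delegation is proportional. At $p^g$, the first-order conditions give
$$\frac{\partial\Phi}{\partial p_A}=\frac{p_B}{\Theta(q_A-q_B)}=\frac{p_B}{p_A}D_A,\qquad \frac{\partial\Phi}{\partial p_C}=\frac{p_B}{\Theta(q_B-q_C)}=2D_C .$$
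Apply part (i) with
$$\Delta=r\left(-\frac1{D_A(p^g)},\ 0,\ \frac{3}{4D_C(p^g)}\right)$$
for a small fixed $r>0$. Choice errors affect surplus and revenue by only $O(s^2)$.

Relative to delegation, consumer surplus changes by
$$-s\,D(p^g)\cdot\Delta+O(s^2)=\frac{rs}{4}+O(s^2).$$
Hosted revenue changes by
$$rs\left(\frac32-\frac{p_B^g}{p_A^g}\right)+O(s^2).$$
Since $p_B^g<p_A^g$, both changes are positive for small $s>0$. ∎
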